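\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Instance-Optimal Event-Triggered $H_\infty$ Control:\\ a Budget Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Event-triggers are meant to transmit only when necessary, but in $H_\infty$ control their savings have been established by simulations or by comparison with periodic sampling. We construct one output-feedback event-trigger that competes with all triggers, on each disturbance separately. Performance is the $L_2$-gain from the disturbance to the deviation from a given continuous-time loop. Our trigger has a positive waiting time, and its gain is arbitrarily close to a prescribed $\varepsilon$. On every bounded disturbance its average transmission rate is $O((R^*+1)\ln(1/\varepsilon))$, where $R^*$ is the rate of any exponentially stabilizing scheme with gain $\varepsilon$, a fixed decay rate, and the same hold. That scheme may be designed with the whole disturbance known in advance. For every loop of relative degree one we prove that the logarithm is necessary, even if the gain is relaxed by an arbitrary constant factor. For periodic sampling and for the switching event-trigger, an example shows that the corresponding factor is at least of order $1/\varepsilon$.
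\end{abstract}

\section{Introduction}
In a networked control system the feedback loop is closed through a shared channel, and one wants to meet the control specification with as few packets as possible. Consider the plant
\begin{equation}\label{plant}
\dot x=Ax+B_1w+Bu,\quad z=C_1x+D_1u,\quad y=C_2x+D_2w,\quad x(0)=0,
\end{equation}
where $x\in\R^n$, $u\in\R^m$, $z$ is the controlled output, $y$ is measured, and $w$ collects the disturbances and the noise. The sensor transmits at instants $s_k$. These can be chosen by \textit{periodic sampling}, by a \textit{continuous} or \textit{periodic event-trigger} \cite{Tabuada,Heemels}, or by a \textit{dynamic event-trigger} \cite{Girard,Dolk}. Selivanov and Fridman \cite{SF} analysed the \textit{switching event-trigger}
\begin{equation}\label{switching}
s_{k+1}=\min\{s\geq s_k+h\,|\,(y(s)-y(s_k))^T\Omega(y(s)-y(s_k))\geq\varepsilon_0y^T(s)\Omega y(s)\}
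\end{equation}
with a waiting time $h$. Their LMIs certify an $L_2$-gain and a decay rate $\delta$. Their simulations show that \eqref{switching} needs fewer packets than earlier triggers in two examples and gives no saving in a third.

The known guarantees on the workload take periodic sampling as the benchmark. The triggers of \cite{Balaghi,Mi} keep the gain of the optimal periodic controller and never transmit more often than it does. For discrete-time state feedback, under mild assumptions, no trigger is strictly better than periodic sampling for all disturbances \cite{AH}. These results leave open what is achievable on a \textit{given} disturbance, which may need far fewer packets than the worst one. We therefore ask: \textit{is there one causal trigger that, on every disturbance, sends almost as few packets as the best trigger for that disturbance?} In the terminology of \cite{Fagin}, this is the question of instance optimality.

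We show that such a trigger exists up to a logarithmic factor, and that this factor is necessary. Fix a continuous-time controller, for instance a nearly $H_\infty$-optimal one, and let $z^\circ$ be the output it would produce. As in digital redesign \cite{Keller}, we measure a networked scheme by the gain from $w$ to $z-z^\circ$, which we call its \textit{accuracy}. Our trigger transmits in slots of length $h$ and has accuracy arbitrarily close to $\varepsilon$. Suppose that some scheme with accuracy $\varepsilon$ and decay rate $\delta$ sends on average $\varrho^*\leq1$ packets per slot on a bounded disturbance. Then ours sends
\begin{equation}\label{informal}
\varrho\leq C\varrho^*\ln(e/\varrho^*)+Cah
\end{equation}
packets per slot on the same disturbance (Theorem~\ref{th:main}). Here $a\geq0$ is any number for which $A-aI$ is Hurwitz, and $C$ depends only on $n$ and on the permitted loss of accuracy. The bound \eqref{informal} uses a model-based hold. A similar bound, with a factor independent of $n$, holds for the zero-order hold (ZOH). The logarithm cannot be removed (Section~\ref{sec:lower}), and unstable plants can force an additive term (Section~\ref{sec:examples}). If competitors are constrained only by the gain from $w$ to $z$, the same packet bounds hold, but we lose a factor of up to about three in that gain (Corollary~\ref{cor:gain}).

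The closest earlier result we know is the online tracking theorem of Yi and Zhang \cite{Yi}. They obtain logarithmic competitive ratios for the number of messages needed to follow an exogenous signal within a fixed pointwise tolerance. Usami \cite{Usami} shows that competitiveness can be lost if a message must equal the current observation. Competitive control \cite{Goel} compares quadratic costs and does not count packets. In our problem the signal lies inside a possibly unstable loop, and no tolerance is given. The disturbance supplies an error budget, which a competitor can save and spend at the best moment. Our main tool is a threshold that competes with all such spending plans (Section~\ref{sec:trigger}). We also borrow several ideas: phases ended by an accumulated cost \cite{Dooly}, rarely updated least squares \cite{Abbasi}, prices driven by an unspent budget \cite{Neely}, and the redesign of an analog loop through its Youla parameter \cite{Mirkin}.

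\textit{Notation.} $\|f\|_I$ is the $L_2$ norm on an interval $I$, and $\|f\|_{\mu,t}^2=\int_0^te^{2\mu s}|f(s)|^2ds$ for $t\leq\infty$. Signals are locally square integrable and vanish for negative times. We set $\Phi(s)=s\ln(e/s)$ on $[0,1]$ and $\Phi(s)=1$ for $s>1$. This function is concave and nondecreasing, so $\Phi(cs)\leq c\Phi(s)$ for $c\geq1$.

\section{A budget approach to event-trigger}\label{sec:trigger}
We first approximate an arbitrary signal $r$ with few updates. Let $\B$ be a finite-dimensional shift-invariant space of continuous functions $\R\to\R^m$ such that
\begin{equation}\label{growth}
|\varphi(t)|^2\leq\kappa\Bigl(\frac1t+2a\Bigr)\int_0^t|\varphi(s)|^2ds,\qquad\varphi\in\B,\quad t>0,
\end{equation}
for some $\kappa\geq1$, $a\geq0$. The constants satisfy \eqref{growth} with $\kappa=1$, $a=0$. A signal is \textit{piecewise-$\B$} if it coincides with an element of $\B$ between consecutive switching instants. For an interval $I$ let
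$$
V(I)=\min_{\varphi\in\B}\|\varphi-r\|_I^2.
$$
We call a minimizer \textit{the fit on $I$}.

Fix $h>0$, $\theta>0$, $\sigma\in(0,1]$, and divide time into the slots $I_k=[(k-1)h,kh)$, $k\geq1$. At time $kh$ the trigger has seen $r$ on $[0,kh]$ and receives an error allowance $q_k\geq0$. It then chooses its approximation $f$ on $I_k$. The resulting lag of one slot is accounted for in Section~\ref{sec:control}. Define integers $1=l_1<l_2<\ldots$ by
$$
l_{j+1}=\min\{l\,|\,\psi(l)-\psi(l_j)>\ln(1+\sigma)\},\qquad\psi(l)=\kappa(\ln l+2ahl).
$$

The slots are grouped into consecutive \textit{phases}. We write $\chi_k=1$ if $I_k$ closes a phase, and $\chi_k=0$ otherwise. Let $J_k$ be the union of the slots of the current phase up to and including $I_k$. At time $kh$ the trigger computes
\begin{equation}\label{lambda}
\lambda_k=e^{-\theta\chi_{k-1}}\lambda_{k-1}+(1+\sigma)\theta q_k,\qquad\lambda_0=\chi_0=0,
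\end{equation}
and acts as follows.
\begin{itemize}
\item If $V(J_k)>\lambda_k$, then $\chi_k=1$, and on $I_k$ the signal $f$ is the fit on $I_k$.
\item Otherwise $\chi_k=0$. If the number of slots in $J_k$ is one of the $l_j$, then on $I_k$ the signal $f$ is the fit on $J_k$. If not, the element of $\B$ used on $I_{k-1}$ is kept.
\end{itemize}
Each new fit costs one packet. Let $N_k\leq k$ be the number of packets for the first $k$ slots. Put
$$
\Gamma_k=1+\ln\frac{q_1+\dots+q_k}{q_{i_0}},
$$
where $q_{i_0}$ is the first nonzero allowance, and put $\Gamma_k=0$ if $q_1=\dots=q_k=0$.

\begin{theorem}\label{th:track}
For all signals $r$, allowances $q_i$, and $k\geq1$,
\begin{equation}\label{err}
\|f-r\|^2_{[0,kh]}\leq(1+\sigma)^2e^\theta\sum_{i\leq k}q_i+\sum_{i\leq k}V(I_i).
\end{equation}
Moreover, let $f^*$ be any piecewise-$\B$ signal with at most $N^*$ switches in $(0,kh)$ such that
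\begin{equation}\label{admissible}
\sum_{i\leq j}e^{\theta i}\bigl(q_i-\|f^*-r\|^2_{I_i}\bigr)\geq0,\qquad j=1,\dots,k.
\end{equation}
Then
\begin{equation}\label{count}
\frac{N_k}k\leq\frac{4\kappa}{\sigma^2}\,\Phi\Bigl(\frac{N^*+1+\Gamma_k/\theta}k\Bigr)+\frac{4\kappa}\sigma\,ah.
\end{equation}
\end{theorem}

{\em Proof.}
\textit{A. The error.} Consider one phase and shift its start to $0$. Write $V_l=V([0,lh])$, $V_0=0$, and leave aside the closing slot. On slot number $l_j$ the squared error is at most $V_{l_j}-V_{l_j-1}$, because the fit used there has squared error at least $V_{l_j-1}$ on the preceding slots.

Now let $l_j<l<l_{j+1}$. By \eqref{growth} and Gronwall's inequality,
$$
\|\varphi\|^2_{[l_jh,lh]}\leq\bigl(e^{\psi(l)-\psi(l_j)}-1\bigr)\|\varphi\|^2_{[0,l_jh]}\leq\sigma\|\varphi\|^2_{[0,l_jh]},\qquad\varphi\in\B.
$$
Let $\varphi_0$ and $\varphi_1$ be the fits on $[0,l_jh]$ and $[0,lh]$. Put $d_1=\|\varphi_1-\varphi_0\|_{[0,l_jh]}$ and $d_2=\|\varphi_1-r\|_{[l_jh,lh]}$. Since $\varphi_0-r$ is orthogonal to $\B$ on $[0,l_jh]$, we have $V_l-V_{l_j}=d_1^2+d_2^2$. Hence
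$$
\|\varphi_0-r\|^2_{[l_jh,lh]}\leq(\sqrt\sigma\,d_1+d_2)^2\leq(1+\sigma)(V_l-V_{l_j}).
$$
Adding these bounds, we obtain $\|f-r\|^2_{J_i}\leq(1+\sigma)V(J_i)\leq(1+\sigma)\lambda_i$ whenever $\chi_i=0$. A closing slot contributes $V(I_i)$, and $\lambda_i$ does not decrease within a phase. Therefore
$$
\|f-r\|^2_{[0,kh]}\leq(1+\sigma)\Bigl(\lambda_k+\sum_{i<k}\chi_i\lambda_i\Bigr)+\sum_{i\leq k}V(I_i).
$$
Summation of \eqref{lambda} gives
\begin{equation}\label{balance}
\lambda_k+(1-e^{-\theta})\sum_{i<k}\chi_i\lambda_i=(1+\sigma)\theta\sum_{i\leq k}q_i.
\end{equation}
Since $\theta/(1-e^{-\theta})\leq e^\theta$, this proves \eqref{err}.

\textit{B. The number of phases.} Let $P=\sum_{i\leq k}\chi_i$ and $E_i=\|f^*-r\|^2_{I_i}$. We claim that
\begin{equation}\label{phases}
\sigma P\leq2N^*+\Gamma_k/\theta.
\end{equation}
At least $P-N^*$ closed phases have no switch of $f^*$ in their interior. If such a phase ends with $I_j$, then
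\begin{equation}\label{charge}
\sum_{I_i\subset J_j}E_i\geq V(J_j)>\lambda_j.
\end{equation}
If $q_1=\dots=q_k=0$, then \eqref{admissible} forces all $E_i$ to vanish, so $P\leq N^*$. Otherwise $E_i=0$ for $i<i_0$ and $\lambda_i>0$ for $i\geq i_0$, and
\begin{equation}\label{abel}
P-N^*\leq\sum_{i=i_0}^k\frac{E_i}{\lambda_i}\leq\sum_{i=i_0}^k\frac{q_i}{\lambda_i}.
\end{equation}
The first inequality follows from \eqref{charge}, since $\lambda_i\leq\lambda_j$ within the phase. The second follows from \eqref{admissible} by summation by parts, since by \eqref{lambda} the weights $1/(e^{\theta i}\lambda_i)$ do not increase.

For $i>i_0$, \eqref{lambda} and $1-s\leq-\ln s$ give
$$
(1+\sigma)\theta\frac{q_i}{\lambda_i}=1-e^{-\theta\chi_{i-1}}\frac{\lambda_{i-1}}{\lambda_i}\leq\theta\chi_{i-1}+\ln\frac{\lambda_i}{\lambda_{i-1}}.
$$
For $i=i_0$ the left-hand side equals $1$. We sum over $i$ and use \eqref{abel} and \eqref{balance}:
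$$
(1+\sigma)\theta(P-N^*)\leq\theta P+1+\ln(\lambda_k/\lambda_{i_0})\leq\theta P+\Gamma_k.
$$
This implies \eqref{phases}.

\textit{C. The number of packets.} Since $\ln(1+\sigma)\geq\sigma/2$, a phase with $l$ slots costs at most
$$
2+\frac2\sigma\bigl(\psi(l)-\psi(1)\bigr)\leq\frac{2\kappa}\sigma(1+\ln l+2ahl)
$$
packets. The first $k$ slots meet $S\leq P+1$ phases. By the concavity of the logarithm, $N_k/k\leq(2\kappa/\sigma)(\Phi(S/k)+2ah)$. By \eqref{phases}, $S\leq(2/\sigma)(N^*+1+\Gamma_k/\theta)$, and \eqref{count} follows.
\hfill$\square$

\section{Output feedback under disturbances and network-induced delays}\label{sec:control}
Fix $\delta>0$, which may be arbitrarily small. We assume that $D_1^TD_1=I$ and that the Riccati equation
\begin{equation}\label{are}
A^TX+XA+2\delta X+C_1^TC_1=F^TF,\qquad F=-(B^TX+D_1^TC_1),
\end{equation}
has a solution $X\geq0$ with $A_F+\delta I$ Hurwitz, where $A_F=A+BF$. These are the usual regularity conditions of LQ control.

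The \textit{reference loop} is \eqref{plant} with a given linear output-feedback controller and no network. Its signals are marked by $\circ$. We assume that it has the form
\begin{equation}\label{ref}
\dot x_c=A_cx_c+B_cw,\qquad u^\circ=C_cx_c,\qquad x_c(0)=0,
\end{equation}
where $x_c$ contains $x^\circ$ and $A_c+\delta I$ is Hurwitz. This covers strictly proper controllers, and static ones when $D_2=0$. There is then $c_0>0$ such that
\begin{equation}\label{c0}
\|\dot u^\circ\|_{\mu,t}\leq c_0\|w\|_{\mu,t},\qquad0\leq\mu\leq\delta,\quad t\leq\infty.
\end{equation}

A \textit{scheme} is any deterministic causal rule by which the sensor, observing $y$, chooses the transmission instants and the packets. The input is determined by the packets received so far. We denote by $N(T)<\infty$ the number of packets sent in $[0,T]$. A scheme uses the \textit{model-based hold} (cf.\ \cite{Lunze}) if between arrivals
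\begin{equation}\label{hold}
u=v+Fd,\qquad\dot v=0,\qquad\dot d=A_Fd,
\end{equation}
and each packet resets $(v,d)$. The ZOH is the case $d=0$.

We say that a scheme has \textit{accuracy $\varepsilon$ with decay rate $\mu$} if, for all $w$ with $\|w\|_{\mu,\infty}<\infty$, the function $e^{\mu t}x(t)$ is bounded and
$$
\|z-z^\circ\|_{\mu,\infty}\leq\varepsilon\|w\|_{\mu,\infty}.
$$
If no rate is mentioned, then $\mu=0$. A \textit{competitor} is any scheme with accuracy $\varepsilon$ and decay rate $\delta$. It may be nonlinear and time-varying, it needs no waiting time, and its network may be free of delays. Its signals are marked by $*$.

Our own packets suffer unknown delays of at most $\eta_M$. They are time-stamped, and the actuator applies each one exactly $\eta_M$ seconds after it was sent. Put
$$
\tau_M=h+\eta_M,\qquad\omega=\delta+\|FB\|+\int_0^\infty e^{\delta s}\|FA_Fe^{A_Fs}B\|\,ds.
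$$
The \textit{loads} of our scheme and of a competitor on a given disturbance are
$$
\varrho=\limsup_{T\to\infty}\frac{hN(T)}T,\qquad\varrho^*=\limsup_{T\to\infty}\frac{hN^*(T)}T.
$$

\begin{theorem}\label{th:main}
Let $\varepsilon>0$, $h>0$, $\eta_M\geq0$, $\sigma\in(0,1]$. In each of the two cases below there is a scheme that transmits only at multiples of $h$ and has accuracy
\begin{equation}\label{acc}
(1+\sigma)^4\varepsilon+c\tau_M,
\end{equation}
where $c$ does not depend on $\varepsilon$, $h$, $\eta_M$, $\sigma$. The bounds on its load hold for every competitor with the same hold and every disturbance with $\ln(1+\|w\|_{0,T})=o(T)$. In particular, they hold for all $w\in L_2\cup L_\infty$.
\begin{itemize}
\item[(i)] Model-based hold. If $8\delta\tau_M\leq\sigma$, $a\geq0$, and $A-aI$ is Hurwitz, then
$$
\varrho\leq11(n+1)^2\Bigl[\frac4{\sigma^2}\Phi(\varrho^*)+\frac5\sigma\,ah\Bigr].
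$$
\item[(ii)] ZOH. If $8\omega\tau_M\leq\sigma$, then
$$
\varrho\leq\frac5{\sigma^2}\,\Phi\Bigl(\varrho^*+\frac{8\omega h}\sigma\Bigr).
$$
\end{itemize}
\end{theorem}

The scheme is fixed first. The competitor may be selected afterwards, with full knowledge of the disturbance.

We begin by turning accuracy into a budget that the sensor can compute. Let $\dot p=Ap+Bu$, $p(0)=0$, and define $p^\circ$ from $u^\circ$ in the same way. The signal $y_w=y-C_2p$ depends only on $w$. The input of every scheme is a causal function of $y_w$. So is $u^\circ$, since $y^\circ=y_w+C_2p^\circ$. Our sensor knows $u$, so it can compute $y_w$, $u^\circ$, and
$$
\xi=x-x^\circ=p-p^\circ,\qquad\rho=u-u^\circ-F\xi.
$$
We have $z-z^\circ=C_1\xi+D_1(u-u^\circ)$. Completing the square with \eqref{are} gives
\begin{equation}\label{square}
\dot\xi=A_F\xi+B\rho,\qquad\frac d{dt}\xi^TX\xi+2\delta\xi^TX\xi+|z-z^\circ|^2=|\rho|^2.
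\end{equation}
Define the \textit{budget}
$$
b(t)=\varepsilon^2\inf\bigl\{\|w'\|^2_{\delta,t}\,\big|\,w'\text{ produces the same }y_w\text{ as }w\text{ on }[0,t]\bigr\}.
$$
It is nondecreasing, it is known to the sensor at time $t$, and $b(t)\leq\varepsilon^2\|w\|^2_{\delta,t}$. If $D_2D_2^T>0$, the infimum is the weighted innovation energy of a Kalman--Bucy filter.

\begin{lemma}\label{lem:budget}
Every competitor satisfies $\|\rho^*\|^2_{\delta,t}\leq b(t)$ for all $w$ and $t$. Conversely, if $\mu\in[0,\delta]$ and a scheme satisfies $\|\rho\|_{\mu,\infty}\leq\varepsilon'\|w\|_{\mu,\infty}$ for all $w$, then it has accuracy $\varepsilon'$ with decay rate $\mu$.
\end{lemma}

{\em Proof.}
Take $w'$ from the definition of $b(t)$ and set it to zero after $t$. It produces the same $\rho^*$ on $[0,t]$ as $w$. Under $w'$, \eqref{square} yields
$$
\|\rho^*\|^2_{\delta,T}=\|z^*-z^\circ\|^2_{\delta,T}+e^{2\delta T}\xi^*(T)^TX\xi^*(T).
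$$
The right-hand side is bounded in $T$. As $A_F+\delta I$ is Hurwitz, it follows that $e^{\delta T}\xi^*(T)\to0$. Thus $\|\rho^*\|_{\delta,t}\leq\|z^*-z^\circ\|_{\delta,\infty}\leq\varepsilon\|w'\|_{\delta,t}$, and we take the infimum over $w'$.

For the converse, \eqref{square} and $X\geq0$ imply $\|z-z^\circ\|_{\mu,\infty}\leq\|\rho\|_{\mu,\infty}$. The functions $e^{\mu t}\xi$ and $e^{\mu t}x^\circ$ are bounded, being states of stable systems with $L_2$ inputs.
\hfill$\square$

\medskip
{\em Proof of Theorem~\ref{th:main}.}
Below $c$ denotes constants that do not depend on $\varepsilon$, $h$, $\eta_M$, $\sigma$. Set
\begin{equation}\label{q}
\theta=2\delta h,\qquad q_k=e^{-\theta(k-1)}\bigl[b(kh)-b((k-1)h)\bigr].
\end{equation}
In both cases $e^\theta\leq e^{2\delta\tau_M}\leq1+\sigma$. Summation by parts and $b(t)\leq\varepsilon^2\|w\|^2_{\delta,t}$ give
\begin{equation}\label{sumq}
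\sum_{i\leq k}q_i\leq e^\theta\varepsilon^2\|w\|^2_{0,kh}.
\end{equation}
Hence $\Gamma_k=o(k)$ for the disturbances in the statement. Since $\sum_{i\leq j}e^{\theta(i-1)}q_i=b(jh)$, we also have
\begin{equation}\label{implies}
\|f^*-r\|^2_{\delta,t}\leq b(t)\text{ for all }t\quad\Longrightarrow\quad\eqref{admissible}.
\end{equation}

Both schemes use a slow correction with a period $\bar h$ that is a multiple of $h$. Put $\hat t=j\bar h$ for $t\in[j\bar h+\eta_M,(j+1)\bar h+\eta_M)$, $j\geq1$, and $\hat t=0$ for $t<\bar h+\eta_M$. Packets due at the same instant are merged.

\textit{A. Model-based hold.} Take
$$
r=u^\circ-Fp^\circ,\qquad\B=\{v-F\zeta\,|\,\dot v=0,\ \dot\zeta=A\zeta+Bv\}.
$$
Then $\rho=(u-Fp)-r$. The substitution $\zeta=p-d$ shows that $u$ has the form \eqref{hold} on an interval if and only if $u-Fp$ coincides there with an element of $\B$.

To verify \eqref{growth} we use the inequality of K\'os \cite{Kos} (see also \cite[(1.2)]{Erdelyi}): if $g(s)=\sum_{j=1}^\ell a_je^{\nu_js}$ with $a_j,\nu_j\in\mathbb C$ and $\operatorname{Re}\nu_j\geq0$, then $|g(0)|\leq2\ell\|g\|_{[0,1]}$. Each component of $\varphi\in\B$ is a locally uniform limit of sums of $n+1$ exponentials whose exponents have real parts at most $a$. Apply the inequality to the components of $s\mapsto e^{a\tau s}\varphi(t-\tau s)$, where $\tau=(1/t+2a)^{-1}$. Since $\tau\leq t$ and $4e^{2a\tau}\leq4e<11$, we get \eqref{growth} with $\kappa=11(n+1)^2$.

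Run the trigger of Section~\ref{sec:trigger} with \eqref{q}. For a competitor, $f^*=u^*-Fp^*$ is piecewise-$\B$ and $f^*-r=\rho^*$. By Lemma~\ref{lem:budget} and \eqref{implies}, the bound \eqref{count} holds with $N^*=N^*(kh)$.

On $I_k$ put $\bar u(t)=u^\circ((k-1)h)$, and let $\bar f$ be the element of $\B$ with $v=\bar u$ and $\zeta((k-1)h)=p^\circ((k-1)h)$. Then
\begin{equation}\label{fbar}
\bar f(t)-r(t)=\bar u(t)-u^\circ(t)-F\int_{(k-1)h}^te^{A(t-s)}B\bigl(\bar u(s)-u^\circ(s)\bigr)ds,
\end{equation}
so $V(I_k)\leq c^2h^2\|\dot u^\circ\|^2_{I_k}$. Now \eqref{err}, \eqref{sumq}, and \eqref{c0} give
\begin{equation}\label{ferr}
\|f-r\|_{0,\infty}\leq\bigl[(1+\sigma)^2\varepsilon+ch\bigr]\|w\|_{0,\infty}.
\end{equation}

It remains to implement $f$ causally. Let $\bar h=h\lceil1/(ah)\rceil$, with $\bar h=\infty$ if $a=0$, and let $\Delta(t)=u^\circ(t)-u^\circ(t-\tau_M)$. Define the input by
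$$
u(t)-Fp(t)=f(t-\tau_M)-F\int_0^{\hat t}e^{A(t-s)}B\Delta(s)\,ds.
$$
The right-hand side is piecewise-$\B$. It switches only at instants $kh+\eta_M$, to an element that is known at time $kh$. At that time the sensor also knows $p(kh+\eta_M)$, so it can send the required pair $(v,d)$. The integral term adds at most $h/\bar h\leq ah$ to the load. Letting $k\to\infty$ in \eqref{count}, we obtain the bound in (i).

By the definition of $r$,
$$
\rho(t)=(f-r)(t-\tau_M)-\Delta(t)+F\int_{\hat t}^te^{A(t-s)}B\Delta(s)\,ds.
$$
We have $\|\Delta\|_{0,\infty}\leq c_0\tau_M\|w\|_{0,\infty}$. By Young's inequality the norm of the last term is at most $\|\Delta\|_{0,\infty}\int_0^{\bar h+\eta_M}\|Fe^{As}B\|\,ds$. This integral is bounded by a constant, because either $\bar h+\eta_M\leq1/a+1/(8\delta)$ is bounded or $A$ is Hurwitz. Hence \eqref{ferr} and Lemma~\ref{lem:budget} give \eqref{acc}.

\textit{B. ZOH.} Take $r=u^\circ$, let $\B$ be the constants, and let $\bar h=h\lceil\sigma/(8\omega h)\rceil$. Then $t-\hat t\leq\sigma/(4\omega)$. By \eqref{square}, $\|F\dot\xi\|_{\mu,t}\leq\omega\|\rho\|_{\mu,t}$ for $\mu\in[0,\delta]$. Write $\hat\xi(t)=\xi(\hat t)$. Since $\delta\leq\omega$, Young's inequality gives, for any input,
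\begin{equation}\label{slow}
\|F(\xi-\hat\xi)\|_{\mu,t}\leq\frac\sigma4e^{1/4}\|\rho\|_{\mu,t}\leq\frac\sigma2\|\rho\|_{\mu,t}.
\end{equation}

Run the trigger with the allowances $(1+\sigma)^2q_k$. For a competitor, $f^*=u^*-F\hat\xi^*$ is piecewise constant, with at most $N^*(T)+T/\bar h$ switches in $(0,T)$. Also $f^*-r=\rho^*+F(\xi^*-\hat\xi^*)$, so $\|f^*-r\|^2_{\delta,t}\leq(1+\sigma)^2b(t)$ by \eqref{slow} and Lemma~\ref{lem:budget}. Thus \eqref{count} applies with $\kappa=1$, $a=0$. Use the piecewise constant input
$$
u(t)=f(t-\tau_M)+F\hat\xi(t).
$$
Its load is at most $4\sigma^{-2}\Phi(\varrho^*+h/\bar h)+h/\bar h$. Since $h/\bar h\leq\Phi(h/\bar h)$ and $h/\bar h\leq8\omega h/\sigma$, the bound in (ii) follows.

As $V(I_k)\leq h^2\|\dot u^\circ\|^2_{I_k}$, the bound \eqref{ferr} holds with $(1+\sigma)^3$ in place of $(1+\sigma)^2$. Finally,
$$
\rho(t)=(f-r)(t-\tau_M)-\Delta(t)-F(\xi-\hat\xi)(t).
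$$
We use \eqref{slow} on finite intervals and $(1-\sigma/2)^{-1}\leq1+\sigma$. Lemma~\ref{lem:budget} then gives \eqref{acc}.
\hfill$\square$

\medskip
Competitors can also be specified without a reference loop. Say that a scheme has \textit{gain $\gamma$ with decay rate $\delta$} if the definition of accuracy holds with $z$ and $\gamma$ in place of $z-z^\circ$ and $\varepsilon$. For noise-free measurements this is the property certified by the dissipation inequality behind \cite[Theorem~2]{SF}. Let $\gamma^\circ$ be the corresponding gain of the reference loop.

\begin{corollary}\label{cor:gain}
For $\varepsilon=\gamma+\gamma^\circ$, the load bounds of Theorem~\ref{th:main} hold against every scheme with the same hold that has gain $\gamma$ with decay rate $\delta$. The $L_2$-gain of our scheme from $w$ to $z$ is at most $\gamma^\circ+(1+\sigma)^4(\gamma+\gamma^\circ)+c\tau_M$.
\end{corollary}

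{\em Proof.}
Apply the triangle inequality to $z^*-z^\circ$ and to $z=z^\circ+(z-z^\circ)$. The unweighted gain of the reference loop is at most $\gamma^\circ$ by the maximum modulus principle.
\hfill$\square$

\begin{remark}
Our scheme can be given any decay rate $\mu\in(0,\delta)$. Apply the trigger to $e^{\mu t}r$ and $e^{\mu t}\B$, replace $a$ by $a+\mu$, and take $\theta=2(\delta-\mu)h$ in \eqref{q}. Then \eqref{sumq} and the error estimates hold in $\|\cdot\|_{\mu,t}$. The delay contributes a factor $e^{\mu\tau_M}$, and $e^{\theta+\mu\tau_M}\leq1+\sigma$, so \eqref{acc} keeps its form. Now $\Gamma_k\leq2\mu kh+o(k)$. Hence in the load bounds $\varrho^*$ becomes $\varrho^*+\mu/(\delta-\mu)$, and the term $4\mu h/\sigma$ is added in (ii).
\end{remark}

\begin{remark}
Case (ii) extends, with accuracy $c(\varepsilon+\tau_M)$ and another constant $\omega$, to the nonlinear plant $\dot x=\mathcal A(x)+w+Bu$, $y=x$, $z=\operatorname{col}\{x,u\}$, with $u^\circ=Fx^\circ$. Here $\mathcal A$ is globally Lipschitz, $\mathcal A(0)=0$, and $F$ is any gain such that, for some $P>0$, $\delta_1>\delta$, and all $x$, $\xi$,
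$$
\xi^TP[\mathcal A(x+\xi)-\mathcal A(x)+BF\xi]\leq-\delta_1\xi^TP\xi.
$$
Indeed, the sensor recovers $w$, so it knows $x^\circ$ and $b(t)=\varepsilon^2\|w\|^2_{\delta,t}$. By causality a competitor satisfies $\|u^*-u^\circ\|^2_{\delta,t}\leq b(t)$, so we take $f^*=u^*$. The displayed inequality and the Lipschitz condition give \eqref{c0}. They also bound the norms of $\xi$, $\dot\xi$, and $z-z^\circ$ by multiples of the norm of $\rho$. Part B of the proof uses nothing else.
\end{remark}

\section{Necessity of the logarithmic factor}\label{sec:lower}
The next theorem concerns every reference loop with $C_cB_c\neq0$, that is, with relative degree one from $w$ to $u^\circ$. The scheme under test may have a zero waiting time and a delay-free network, and its packets may describe arbitrary waveforms.

\begin{theorem}\label{th:lower}
Let $C_cB_c\neq0$. There are $C\geq4$ and $\bar\varepsilon>0$, depending only on \eqref{plant}, \eqref{ref}, $\delta$, and $c_0$, with the following property. Let $\varepsilon\in(0,\bar\varepsilon]$, $h=\varepsilon/(8c_0)$, $\alpha\geq1$, $M=\lceil C\alpha^2\rceil$, and let $J\geq M$ be an integer such that
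$$
L=h(1+M+\dots+M^J)\leq h^{1/3}.
$$
Then for every scheme with accuracy $\alpha\varepsilon$ there are a bounded disturbance and a ZOH competitor with waiting time $h$ such that
$$
\liminf_{T\to\infty}\frac{N(T)}T\geq\frac J{2L},\qquad\limsup_{T\to\infty}\frac{N^*(T)}T\leq\frac2L.
$$
\end{theorem}

\noindent{\em Proof.} The proof is given in the Appendix.

\medskip
With $s=2h/L$ the theorem gives $\varrho^*\leq s$ and $\varrho\geq s\ln(1/s)/(4\ln M)$. This matches the form of \eqref{informal}.

Define the \textit{ratio} of a scheme as the infimum of all $\Lambda$ such that
$$
\limsup_{T\to\infty}\frac{N(T)}T\leq\Lambda\Bigl(1+\limsup_{T\to\infty}\frac{N^*(T)}T\Bigr)
$$
for all bounded disturbances and all ZOH competitors.

\begin{corollary}\label{cor:price}
Let $C_cB_c\neq0$, $\eta_M=0$, and fix $\alpha>1$. The infimum of the ratios of all schemes with accuracy $\alpha\varepsilon$ is $\Theta(\ln(1/\varepsilon))$ as $\varepsilon\to0$. This order is attained with a ZOH and a waiting time proportional to $\varepsilon$.
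\end{corollary}

{\em Proof.}
In Theorem~\ref{th:main}(ii) take $(1+\sigma)^4<\alpha$ and let $h$ be a small multiple of $\varepsilon$. With $s_0=8\omega h/\sigma$ we have $\Phi(s)\leq s\ln(e/s_0)$ for $s\geq s_0$, which gives the upper bound. In Theorem~\ref{th:lower} take the largest admissible $J$. It is of order $\ln(1/\varepsilon)$, and the ratio is at least $J/6$.
\hfill$\square$

\section{Examples}\label{sec:examples}
\subsection*{Example 1}
Consider $\dot x=-x+w$, $y=x$, $z=u-x$ with $u^\circ=y$ and $\delta<1$. Here $X=0$, $F=1$, $\omega=\delta$, and $z^\circ=0$. Thus accuracy is the ordinary $L_2$-gain, and Corollary~\ref{cor:price} applies to that gain.

Suppose that the switching trigger \eqref{switching}, with $s_0=0$ and $u=Ky(s_k)$, has gain $\alpha\varepsilon<1/\sqrt{12}$. Take $w=1+t$ on $[0,T]$, where $T=\min\{h,1\}$. There $x=t$ and $u=0$, so $T^3/3\leq4\alpha^2\varepsilon^2T$. Hence $h\leq\sqrt{12}\,\alpha\varepsilon$.

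For small $\varepsilon$, sampling with the period $h^*=\varepsilon/(8c_0)$ and sending only the values that have changed is a competitor. Choose $w$ so that $x(t)=\sin(\pi t/h^*)$. The competitor sends nothing. The inequality in \eqref{switching} holds at every zero of $y$, so that trigger transmits at least once every $h+h^*$ seconds. Its ratio is therefore at least of order $1/\varepsilon$ for every choice of $K$, $h$, $\Omega$, $\varepsilon_0$. This includes periodic sampling, which is the case $\varepsilon_0=0$. The ratio of our scheme is $O(\ln(1/\varepsilon))$.

\subsection*{Example 2}
Consider the unstable plant $\dot x=x+w+u$, $y=x$, $z=\operatorname{col}\{x,u\}$ with $u^\circ=-2x^\circ$ and $\delta<1$. We show that the additive term in Theorem~\ref{th:main}(i) cannot be dropped. Let $h=\varepsilon/(8c_0)$ be small. Let $w$ consist of rectangular pulses of area $\pm1$ and width $h^2/c_1$ that start at $t=0,1,2,\ldots$. The constant $c_1\geq1$ is chosen below. Then $|u^\circ|\leq4$ for all signs.

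\textit{A competitor that sends at most one packet.} Given the signs, fix the element $\varphi(t)=-Fe^t\int_0^\infty e^{-s}u^\circ(s)\,ds$ of $\B$. The competitor applies $u^*=f^*+Fp^*$. On $I_k$ it takes $f^*=\varphi$ if this keeps
$$
\|f^*-\bar f\|_{\delta,kh}\leq2h\|\dot u^\circ\|_{\delta,(k-1)h},
$$
and $f^*=\bar f$ otherwise. By \eqref{fbar}, $\|\bar f-r\|_{\delta,\infty}\leq4h\|\dot u^\circ\|_{\delta,\infty}$ for small $h$. So under every disturbance $\|\rho^*\|_{\delta,\infty}\leq6c_0h\|w\|_{\delta,\infty}$, and this is a competitor.

Under the given disturbance, $\varphi-r=-u^\circ-F\int_t^\infty e^{t-s}u^\circ(s)\,ds$. Hence $|\varphi-\bar f|$ is bounded independently of $h$, $c_1$, and the signs. For $t\geq h$, the last completed pulse gives $h^2\|\dot u^\circ\|^2_{\delta,t}\geq c_1e^{2\delta(t-2)}$. So for large $c_1$ the competitor uses $\varphi$ on all slots after the first.

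\textit{Every scheme with accuracy $\alpha\varepsilon$ can be forced to keep transmitting.} Divide time into windows of integer length $\ell$, and give all pulses in a window the same sign. If one of the two signs causes a transmission in the window, choose it. Otherwise $u$ is the same for both signs. The two states then separate like $e^t$, while $x^\circ$ stays bounded. For large $\ell$, one sign gives a squared deviation of at least $c_2e^{2\ell}$ on the window, where $c_2>0$ is absolute; choose that sign. The accuracy allows on average only $64\alpha^2c_0^2c_1\ell$ per window. Thus, for some $\ell$ independent of $\varepsilon$, at least half of the windows contain a transmission.

\section{Conclusion}
A single causal event-trigger with a waiting time comes within a logarithmic factor of the best trigger for each bounded disturbance, up to an additive term and an arbitrarily small loss of accuracy. No scheme improves the order of this factor. The construction needs a plant model at the sensor, and we have not optimized its constants. It remains open how far the loss in Corollary~\ref{cor:gain} can be reduced and whether the results extend to uncertain plants.

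\section*{Appendix\\Proof of Theorem~\ref{th:lower}}
Choose a unit vector $\nu$ with $g=|C_cB_c\nu|>0$. Divide time into \textit{rounds} of length $L$. Divide each round into \textit{epochs} $[T_j,T_{j+1})$ of length $M^jh$, $j=0,\dots,J$. The disturbance is $w=\dot\pi\,\nu$, where $\pi(0)=0$. The scalar $\dot\pi$ consists of rectangular pulses of area $\pm M^{-j/2}$ on $[T_j,T_j+\beta)$, where
$$
\beta=\frac{hM}{c_4J}\leq\frac h2
$$
and $c_4\geq2$ is specified below. The pulse of epoch $0$ has the sign opposite to that of $\pi(T_0)$, or either sign if $\pi(T_0)=0$. Since $\sum_{j\geq1}M^{-j/2}\leq1$, induction over the rounds gives $|\pi|\leq2$, whatever the other signs are. Integration by parts in \eqref{ref} shows that $x_c$ is bounded by a constant that depends only on the reference loop. Hence
\begin{equation}\label{drift}
|\dot u^\circ-\dot\pi\,C_cB_c\nu|=|C_cA_cx_c|\leq c_3
\end{equation}
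with such a constant $c_3$. Put
$$
c_4=16+4c_3^2/g^2,\qquad C=\max\{4,\,2048c_0^2c_4/g^2\}.
$$

Let $\tilde u$, $\tilde p$ be the responses of $u^\circ$, $p^\circ$ to a single pulse of unit area on $[0,\beta)$. For $\beta\leq t\leq L$ we have $\tilde u=C_cB_c\nu+O(L)$ and $\tilde p=O(L)$, uniformly in $\beta$. Since $L\leq h^{1/3}$ and $D_1^TD_1=I$, we can choose $\bar\varepsilon$ so that
\begin{equation}\label{small}
e^{2\delta L}\leq2,\quad8\omega L\leq1,\quad c_3h\leq g,\quad|C_1\tilde p+D_1\tilde u|\geq g/2\ \text{ on }[\beta,L].
\end{equation}

\textit{A. The given scheme.} We choose the signs in the epochs $j\geq1$ successively. If one of the two signs makes the scheme transmit during the epoch, take that sign. Otherwise call the epoch \textit{silent}. In a silent epoch the input is the same for both signs. Since $z-z^\circ=C_1(p-p^\circ)+D_1(u-u^\circ)$, the two versions of $z-z^\circ$ differ by
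$$
2M^{-j/2}(C_1\tilde p+D_1\tilde u)(t-T_j).
$$
The last inequality in \eqref{small} holds on at least half of the epoch. By the parallelogram law, one of the signs gives
$$
\|z-z^\circ\|^2_{[T_j,T_{j+1}]}\geq M^{-j}\,\frac{g^2}4\,\frac{M^jh}2=\frac{g^2h}8.
$$
Take that sign. The resulting disturbance is bounded, and its energy in one round is at most $2/\beta$.

By causality, $\|z-z^\circ\|_{0,T}\leq\alpha\varepsilon\|w\|_{0,T}$ for all $T$. So the number of silent epochs in the first $i$ rounds is at most
$$
\alpha^2(8c_0h)^2\,\frac{2i}\beta\,\frac8{g^2h}=\frac{1024\alpha^2c_0^2c_4}{g^2M}\,iJ\leq\frac{iJ}2.
$$
Thus $N(iL)\geq iJ/2$, which proves the first inequality of the theorem.

\textit{B. The competitor.} Using the disturbance just constructed, define a fixed signal $\varphi$. It is zero on $[0,h)$ and equals $u^\circ(T_0+L)$ on $[T_0+h,T_0+L+h)$ for each round start $T_0$. As before, $\bar u=u^\circ((k-1)h)$ on $I_k$. Under an arbitrary disturbance the competitor acts as follows. At the start of $I_k$ it sets $f^*=\varphi$ on $I_k$ if this keeps
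\begin{equation}\label{test}
\|f^*-\bar u\|^2_{\delta,kh}\leq4h^2\|\dot u^\circ\|^2_{\delta,(k-1)h},
\end{equation}
and it sets $f^*=\bar u$ otherwise. The test is causal, and \eqref{test} holds for all $k$ by induction. The input is $u^*=f^*+F\hat\xi^*$, where $\hat\xi^*$ is defined as in part B of the proof of Theorem~\ref{th:main} with $\sigma=1$, $\eta_M=0$.

We have $\|\bar u-u^\circ\|_{\delta,t}\leq2h\|\dot u^\circ\|_{\delta,t}$. Together with \eqref{slow}, \eqref{test}, and \eqref{c0}, this gives
$$
\|\rho^*\|_{\delta,\infty}\leq2\|f^*-u^\circ\|_{\delta,\infty}\leq8c_0h\|w\|_{\delta,\infty}=\varepsilon\|w\|_{\delta,\infty}.
$$
By Lemma~\ref{lem:budget}, this ZOH scheme is a competitor.

We claim that $f^*=\varphi$ on the disturbance from part A. On the first slot of each round, $\varphi=\bar u$. The interval $(T_j,T_{j+1}]$ contains $M^j$ multiples of $h$. At each of them $|\pi(t)-\pi(T_0+L)|\leq2M^{-(j+1)/2}$, and this difference is zero if $j=J$. By \eqref{drift}, $L^3\leq h$, and $J\geq M$,
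$$
\|\varphi-\bar u\|^2_{[T_0,T_0+L]}\leq\sum_{j<J}M^jh\,\frac{8g^2}{M^{j+1}}+2c_3^2L^3\leq(8g^2+2c_3^2)\frac{hJ}M=\frac{g^2h^2}{2\beta}.
$$
By \eqref{small}, following $\varphi$ during this round adds at most $e^{2\delta T_0}g^2h^2/\beta$ to the left-hand side of \eqref{test}, and adds nothing before $T_0+h$. On the first pulse of the round, \eqref{drift} and \eqref{small} give $|\dot u^\circ|\geq g/(2\beta)$. This pulse adds at least $e^{2\delta T_0}g^2h^2/\beta$ to the right-hand side of \eqref{test} by time $T_0+h$. Hence the test is always passed, and the claim follows.

The signal $\varphi$ changes at most once per round, and $\hat\xi^*$ is refreshed at the rate $1/\bar h\leq8\omega\leq1/L$. This proves the second inequality of the theorem.
\hfill$\square$

\end{document}
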